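\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\hs}{{}^*\!}
\newcommand{\vt}{\vartheta}

\begin{document}

\title{An exact rotating black hole of metric-affine gravity with independent dilation, shear, and spin charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In metric-affine gravity (MAG) an isolated body may carry dilation, shear, and spin charges. Independent values of all three have been obtained for static black holes, whereas the known rotating counterparts tie them to a single constant. We present an exact vacuum solution of quadratic MAG with arbitrary mass and rotation and {\it four independent} charges: one of dilation, one of shear, and two of spin. Each of them enters the Kerr-Newman-(anti-)de~Sitter metric. Torsion and nonmetricity are smooth on the axis and across the future horizon, and seven of the eleven curvature square couplings remain arbitrary. The construction applies locally to every non-null Einstein-Maxwell field.
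\end{abstract}

\maketitle

\section{Introduction}

Metric-affine gravity (MAG) treats the metric, the coframe $\vt^\alpha$, and the linear connection $\Gamma_\alpha{}^\beta$ as separate gauge potentials, see \cite{PR}. Their field strengths are the nonmetricity $Q_{\alpha\beta}$, the torsion $T^\alpha$, and the curvature $R_\alpha{}^\beta$. The connection couples to the hypermomentum of matter, which splits into {\it dilation}, {\it shear}, and {\it spin}. These are distinct currents. One therefore expects the exterior field of a body to contain separate integration constants for them, whether or not the body rotates.

After the first solutions of Tresguerres \cite{Tres} and of Tucker and Wang \cite{TW}, Obukhov et al.\ \cite{OVETH} found a Reissner-Nordstr\"om type solution with dilation, shear, and spin charges $k_0N$, $k_1N$, $k_2N$. The numbers $k_i$ are fixed by the Lagrangian, so that only {\it one} constant $N$ is free. Vlachynsky et al.\ \cite{VTOH} added rotation, and Garc\'{\i}a et al.\ \cite{Garcia} reached the Pleba\'nski-Demia\'nski class, with the same fixed ratios. The equivalence with Einstein-Proca theory \cite{Dereli,OVEH} explains this: if the segmental curvature supplies the only curvature square term, then generically a single one-form carries all post-Riemannian fields, see the review \cite{HM}. Outside this class, Baekler and Hehl \cite{BH} found a rotating solution with a shear charge and a Kerr-de~Sitter metric.

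Independent charges were obtained more recently. Building on the torsion black hole of Cembranos and Gigante Valcarcel \cite{CV} and its Weyl-Cartan extension \cite{BV20}, Bahamonde, Chevrier, and Gigante Valcarcel \cite{BCV} constructed a {\it static} solution whose metric depends separately on a spin, a dilation, and a shear charge. With rotation, but without shear, that programme has produced solutions in a limit in which the coupling of the spin charge to the rotation is neglected \cite{BV21,BVJ}, and a slowly rotating Kerr solution of a cubic model \cite{BV25}. To our knowledge, no exact rotating black hole with independent dilation, shear, and spin charges has been given.

We construct one here. We borrow from Yasskin \cite{Yasskin} the idea of placing Maxwell fields along commuting generators of a gauge algebra. In MAG this is not sufficient, since the Lagrangian contracts the indices of the algebra with those of spacetime. The new step is to build the generators from the {\it principal directions of the Maxwell field itself}. Three irreducible pieces of the curvature then vanish, and the field equations can be solved by hand.

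\section{Quadratic Lagrangian and field equations}

We follow the conventions of \cite{PR,OVETH} and use an orthonormal coframe, $g_{\alpha\beta}={\rm diag}(-1,1,1,1)$, with dual frame $e_\alpha$. Then
\begin{equation}
Q_{\alpha\beta}=2\Gamma_{(\alpha\beta)}\,,\quad
T^\alpha=d\vt^\alpha+\Gamma_\beta{}^\alpha\wedge\vt^\beta\,,\quad
R_\alpha{}^\beta=d\Gamma_\alpha{}^\beta-\Gamma_\alpha{}^\gamma\wedge\Gamma_\gamma{}^\beta\,.
\end{equation}
We abbreviate $\vt^{\alpha\beta}:=\vt^\alpha\wedge\vt^\beta$, $\eta_{\alpha\beta}:=\hs(\vt_\alpha\wedge\vt_\beta)$, and so on. The volume form is $\eta=\vt^{01}\wedge\vt^{23}$, so that $\hs\vt^{01}=-\vt^{23}$ and $\hs\vt^{23}=\vt^{01}$. The antisymmetric part $W_{\alpha\beta}:=R_{[\alpha\beta]}$ of the curvature has six irreducible pieces, and the symmetric part $Z_{\alpha\beta}:=R_{(\alpha\beta)}$ has five. Marking Riemannian quantities by a tilde, we take
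\begin{equation}
V=\frac{1}{2\kappa}\left(-\widetilde R^{\alpha\beta}\wedge\eta_{\alpha\beta}-2\lambda\,\eta\right)
-\frac12\,R^{\alpha\beta}\wedge H_{\alpha\beta}\,,\label{V}
\end{equation}
with the excitation
\begin{equation}
H_{\alpha\beta}:=\hs\left(\sum_{I=1}^6w_I\,{}^{(I)}W_{\alpha\beta}
+\sum_{I=1}^5z_I\,{}^{(I)}Z_{\alpha\beta}\right).\label{H}
\end{equation}

The first part of (\ref{V}) is the one also used in \cite{CV,BV21,BCV}. It belongs to quadratic MAG because, with $K_{\alpha\beta}:=\Gamma_{\alpha\beta}-\widetilde\Gamma_{\alpha\beta}$,
\begin{equation}
-\widetilde R^{\alpha\beta}\wedge\eta_{\alpha\beta}
=-R^{\alpha\beta}\wedge\eta_{\alpha\beta}+U+d\left(K^{\alpha\beta}\wedge\eta_{\alpha\beta}\right),\quad
U:=-K^{\alpha\gamma}\wedge K_\gamma{}^\beta\wedge\eta_{\alpha\beta}\,.\label{U}
\end{equation}
The form $U$ is parity even and quadratic in torsion and nonmetricity. Hence it is a combination of the eleven invariants of this kind in \cite{HM}, Eq.~(10). One of these is absent from the Lagrangian of \cite{OVETH}; in Sec.~\ref{disc} we show how to do without it.

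On the curvature square couplings we impose
\begin{equation}
w_1=w_3=w_6\,,\qquad w_2=w_4\,,\qquad z_1=z_3\,.\label{cond}
\end{equation}
Thus $w_1,w_2,w_5,z_1,z_2,z_4,z_5$ are {\it arbitrary}. It is convenient to put
\begin{equation}
w:=\tfrac12(w_1+w_2)\,,\qquad \hat w:=\tfrac12(w_2-w_1)\,.
\end{equation}

The field equation of the metric follows from those of the coframe and the connection \cite{PR}. In vacuum these two read
\begin{align}
\tfrac12\,\widetilde R^{\beta\gamma}\wedge\eta_{\alpha\beta\gamma}+\lambda\,\eta_\alpha
&=\kappa\,S_\alpha(R^{\beta\gamma},H_{\beta\gamma})\,,\label{first}\\
DH^\alpha{}_\beta&=0\,.\label{second}
\end{align}
Here, for any pair of two-forms,
\begin{equation}
S_\alpha(F,G):=\tfrac12\left[(e_\alpha\rfloor F)\wedge G-F\wedge(e_\alpha\rfloor G)\right]=-S_\alpha(G,F)\,.\label{S}
\end{equation}
Indeed, the connection occurs only in the last term $V_2$ of (\ref{V}), which gives (\ref{second}). The energy-momentum current of that term is $e_\alpha\rfloor V_2+(e_\alpha\rfloor R_\beta{}^\gamma)\wedge H^\beta{}_\gamma$, see \cite{PR}, which gives the source in (\ref{first}). Note that $S_\alpha(F,\hs F)$ is the Maxwell energy-momentum current.

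We need three standard facts about the irreducible decomposition, for which see \cite{PR}, Appendix~B. By the {\it contraction} of a two-form $X_{\alpha\beta}$ we mean the tensor $e_\gamma\rfloor e^\beta\rfloor X_{\alpha\beta}$.
\begin{itemize}
\item[(a)] ${}^{(5)}W$ vanishes if the contraction of $W$ is symmetric.
\item[(b)] ${}^{(4)}Z_{\alpha\beta}=\frac14g_{\alpha\beta}Z_\gamma{}^\gamma$. The two nine-component pieces ${}^{(2)}Z$ and ${}^{(5)}Z$ vanish if the contractions of $Z-{}^{(4)}Z$ and of its Hodge dual are both antisymmetric.
\item[(c)] Let $W^\star_{\alpha\beta}:=\frac12\eta_{\alpha\beta\gamma\delta}W^{\gamma\delta}$. The double dual $W\mapsto\hs\,W^\star$ equals $+1$ on the pieces $I=2,4$ and $-1$ on the pieces $I=1,3,5,6$.
\end{itemize}
Fact (c) also underlies the double duality method of Poincar\'e gauge theory, see \cite{OPZ}.

\section{An aligned field configuration}

Let a metric and a two-form $F$ satisfy
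\begin{equation}
dF=d\,\hs F=0\,,\qquad
\tfrac12\,\widetilde R^{\beta\gamma}\wedge\eta_{\alpha\beta\gamma}+\lambda\,\eta_\alpha
=\kappa\sigma\,S_\alpha(F,\hs F)\,,\label{seed}
\end{equation}
with a real constant $\sigma$. For $\sigma>0$ these are the Einstein-Maxwell equations for the field $\sqrt\sigma\,F$. We assume that $F$ is {\it non-null}. Then there is locally an orthonormal coframe in which
\begin{equation}
F=E\,\vt^{01}+B\,\vt^{23}\,,\qquad \hs F=B\,\vt^{01}-E\,\vt^{23}\,,\qquad E^2+B^2\neq0\,.\label{F}
\end{equation}
In this coframe we define the constant matrices
\begin{equation}
P_\alpha{}^\beta:={\rm diag}(1,1,-1,-1)\,,\quad
J_{\alpha\beta}:=2\delta^2_{[\alpha}\delta^3_{\beta]}\,,\quad
L_{\alpha\beta}:=2\delta^0_{[\alpha}\delta^1_{\beta]}\,.
\end{equation}
The {\it shear} generator $P$ is proportional to the Maxwell stress tensor. The matrices $J$ and $L$ generate the {\it rotation} and the {\it boost} in the two principal planes, and $J^\star=L$, $L^\star=-J$. The matrices $1,P,J,L$ commute. They are orthogonal under $X_{\alpha\beta}Y^{\alpha\beta}$, with squares $4,4,2,-2$.

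Our ansatz for the {\it full} connection is
\begin{equation}
\Gamma_{\alpha\beta}=\tfrac12\,g_{\alpha\beta}\,A_1+\tfrac12\,P_{\alpha\beta}\,A_2
+J_{\alpha\beta}\,A_3+L_{\alpha\beta}\,A_4\,,\label{ansatz}
\end{equation}
where the $A_i$ are any one-forms with
\begin{equation}
F_i:=dA_i=N_i\,F+N_i'\,\hs F\,,\qquad N_i,N_i'\ \hbox{constant}\,.\label{Fi}
\end{equation}
Since the generators commute, the curvature is
\begin{equation}
Z_{\alpha\beta}=\tfrac12\,g_{\alpha\beta}F_1+\tfrac12\,P_{\alpha\beta}F_2\,,\qquad
W_{\alpha\beta}=J_{\alpha\beta}F_3+L_{\alpha\beta}F_4\,.\label{curv}
\end{equation}

Now the alignment comes into play. The component matrices of $\vt^{01}$ and $\vt^{23}$ are $L$ and $J$. Hence those of $F_i$ and $\hs F_i$ are combinations of $L$ and $J$, and contractions are matrix products. The contraction of $W$ is a combination of $L^2$ and $J^2$, which are symmetric. The contractions of $PF_2$ and $P\,\hs F_2$ are combinations of $PL=L$ and $PJ=-J$, which are antisymmetric. By (a) and (b),
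\begin{equation}
{}^{(5)}W_{\alpha\beta}={}^{(2)}Z_{\alpha\beta}={}^{(5)}Z_{\alpha\beta}=0\,.\label{zero}
\end{equation}
Thus $w_5,z_2,z_5$ drop out of (\ref{H}). By (c) and (\ref{cond}), the first sum in (\ref{H}) equals $wW+\hat w\,\hs\,W^\star$. In the second sum, ${}^{(1)}Z+{}^{(3)}Z=\frac12PF_2$ has the common coefficient $z_1$. The Hodge star squares to $-1$ on two-forms, so we obtain
\begin{equation}
H_{\alpha\beta}=\frac{z_4}{2}\,g_{\alpha\beta}\,\hs F_1+\frac{z_1}{2}\,P_{\alpha\beta}\,\hs F_2
+J_{\alpha\beta}\left(w\,\hs F_3+\hat w F_4\right)
+L_{\alpha\beta}\left(w\,\hs F_4-\hat w F_3\right).\label{Hsol}
\end{equation}

The matrices in (\ref{Hsol}) and their transposes commute with those in (\ref{ansatz}). Therefore $DH^\alpha{}_\beta=dH^\alpha{}_\beta$. Every two-form in (\ref{Hsol}) is closed, so {\it the second field equation holds}.

For the source of the first equation, the orthogonality of the generators gives
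\begin{align}
S_\alpha(R^{\beta\gamma},H_{\beta\gamma})={}&z_4\,S_\alpha(F_1,\hs F_1)+z_1\,S_\alpha(F_2,\hs F_2)\nonumber\\
&+2w\left[S_\alpha(F_3,\hs F_3)-S_\alpha(F_4,\hs F_4)\right]\nonumber\\
&+2\hat w\left[S_\alpha(F_3,F_4)+S_\alpha(F_4,F_3)\right].
\end{align}
The antisymmetry (\ref{S}) removes the last line and yields $S_\alpha(F_i,\hs F_i)=(N_i^2+N_i'^2)\,S_\alpha(F,\hs F)$. Hence (\ref{first}) coincides with the Einstein equation in (\ref{seed}) if
\begin{equation}
\sigma=z_4\left(N_1^2+N_1'^2\right)+z_1\left(N_2^2+N_2'^2\right)
+2w\left(N_3^2+N_3'^2-N_4^2-N_4'^2\right).\label{sigma}
\end{equation}

We have proved the following. {\it Let the couplings obey (\ref{cond}). Then every non-null solution of (\ref{seed}), together with any connection (\ref{ansatz}), (\ref{Fi}) whose eight constants satisfy the single relation (\ref{sigma}), is an exact vacuum solution of (\ref{V}).} No symmetry was assumed. In particular, the charged Pleba\'nski-Demia\'nski metrics \cite{PD} are covered for all values of rotation, acceleration, and NUT parameter.

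\section{The rotating solution with four independent charges}

We take ingoing coordinates $(v,r,\theta,\phi)$, with $r>0$, and define
\begin{gather}
\rho^2:=r^2+a^2\cos^2\theta\,,\qquad
\Delta_\theta:=1+\frac{\lambda a^2}{3}\cos^2\theta\,,\qquad
\Xi:=1+\frac{\lambda a^2}{3}\,,\nonumber\\
\Delta_r:=(r^2+a^2)\left(1-\frac{\lambda r^2}{3}\right)-2\kappa Mr+\frac{\kappa\sigma}{2}\,.\label{Delta}
\end{gather}
As usual, $\Xi>0$ is assumed. With the one-forms
\begin{equation}
k:=dv-\frac{a\sin^2\theta}{\Xi}\,d\phi\,,\quad
n:=2\,dr-\frac{\Delta_r}{\rho^2}\,k\,,\quad
s:=\frac{r^2+a^2}{\Xi}\,d\phi-a\,dv\,,
\end{equation}
the coframe is
\begin{equation}
\vt^0=\frac{k-n}{2}\,,\quad \vt^1=\frac{k+n}{2}\,,\quad
\vt^2=\frac{\rho\,d\theta}{\sqrt{\Delta_\theta}}\,,\quad
\vt^3=\frac{\sqrt{\Delta_\theta}\,\sin\theta}{\rho}\,s\,.\label{frame}
\end{equation}
We have $\vt^{01}=k\wedge dr$, $\vt^{23}=\sin\theta\,d\theta\wedge s$, and $s+ak=\rho^2d\phi/\Xi$. With $\gamma:=(\partial_\theta\ln\rho)\,d\theta$, it follows that
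\begin{align}
dk&=2\gamma\wedge k-\frac{2a\cos\theta}{\rho^2}\,\vt^{23}\,,\nonumber\\
dn&=\partial_r\!\left(\frac{\Delta_r}{\rho^2}\right)\vt^{01}+\frac{2a\Delta_r\cos\theta}{\rho^4}\,\vt^{23}\,,\nonumber\\
d\vt^2&=\frac{r}{\rho^2}\,dr\wedge\vt^2\,,\nonumber\\
d\vt^3&=\left[d\ln\big(\sqrt{\Delta_\theta}\sin\theta\big)-\gamma+\frac{r\,dr}{\rho^2}\right]\wedge\vt^3
-\frac{2ar\sqrt{\Delta_\theta}\sin\theta}{\rho^3}\,\vt^{01}\,.\label{struct}
\end{align}
The potentials
\begin{equation}
A:=\frac{r}{\rho^2}\,k\,,\qquad
\hat A:=\frac{\cos\theta}{\rho^2}\,s=\cos\theta\left(\frac{d\phi}{\Xi}-\frac{a\,k}{\rho^2}\right)\label{pot}
\end{equation}
then satisfy $dA=F$ and $d\hat A=\hs F$, where $F$ has the form (\ref{F}) with
\begin{equation}
E=\frac{r^2-a^2\cos^2\theta}{\rho^4}\,,\qquad B=-\frac{2ar\cos\theta}{\rho^4}\,.\label{EB}
\end{equation}
For $\sigma>0$ this is the Kerr-Newman-(anti-)de~Sitter solution \cite{Carter} of (\ref{seed}). The metric and its inverse are polynomial in $\sigma$, and the determinant does not depend on $\sigma$. Hence (\ref{seed}) holds for all real $\sigma$.

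In (\ref{Fi}) we choose $N_3'=\Xi$ and $N_1'=N_2'=N_4'=0$. Our solution thus consists of the coframe (\ref{frame}) and the connection
\begin{equation}
\Gamma_{\alpha\beta}=\left(\frac{N_1}{2}\,g_{\alpha\beta}+\frac{N_2}{2}\,P_{\alpha\beta}
+N_3\,J_{\alpha\beta}+N_4\,L_{\alpha\beta}\right)\frac{r\,k}{\rho^2}
+\Xi\,J_{\alpha\beta}\,\frac{\cos\theta\;s}{\rho^2}\,,\label{sol}
\end{equation}
where the metric function (\ref{Delta}) contains
\begin{equation}
\sigma=z_4N_1^2+z_1N_2^2+(w_1+w_2)\left(N_3^2-N_4^2+\Xi^2\right).\label{sigmabh}
\end{equation}
The six {\it integration constants} $M,a,N_1,N_2,N_3,N_4$ are not related to each other. The horizons are those of the Kerr-Newman family. For $\lambda=0$ and $M>0$, for instance, we have a black hole whenever $\kappa^2M^2\geq a^2+\kappa\sigma/2$. The nonmetricity and the torsion are
\begin{align}
Q_{\alpha\beta}&=\left(N_1\,g_{\alpha\beta}+N_2\,P_{\alpha\beta}\right)A\,,\label{Qsol}\\
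T^0+T^1&=dk\,,\qquad
T^1-T^0=dn+(N_1+N_2-2N_4)\,\frac{r}{\rho^2}\,\vt^{01}\,,\nonumber\\
T^2+iT^3&=d\mu+\left[\left(\frac{N_1-N_2}{2}+iN_3\right)A+i\,\Xi\,\hat A\right]\wedge\mu\,,\label{Tsol}
\end{align}
with $\mu:=\vt^2+i\vt^3$ and the derivatives given in (\ref{struct}).

{\it The solution is smooth for all $r>0$.} No denominator contains $\Delta_r$, so the horizons covered by our chart are regular. Only the axis needs attention. The form $k$ is smooth there, but
\begin{equation}
\mu=\frac{\rho}{\sqrt{\Delta_\theta}}\left[d\theta+i\sin\theta\,d\phi
-i\sin\theta\left(\frac{\lambda a^2}{3\Xi}\sin^2\theta\,d\phi+\frac{a\Delta_\theta}{\rho^2}\,k\right)\right]
\end{equation}
has the usual defect of a polar coframe. The rotated form $e^{\pm i\phi}\mu$ is smooth at $\theta=0$ for the upper and at $\theta=\pi$ for the lower sign. This rotation preserves $P,J,L$ and $A_1,A_2,A_4$, and it replaces $A_3$ by
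\begin{equation}
A_3\mp d\phi=(\cos\theta\mp1)\,d\phi+\frac{N_3r-\Xi a\cos\theta}{\rho^2}\,k\,,
\end{equation}
which is smooth at the respective pole. Hence coframe and connection are smooth, and so are torsion, nonmetricity, and curvature.

For $z_1z_4w\neq0$ our choices were forced within the ansatz (\ref{ansatz}). Suppose that the coefficients in (\ref{Fi}) are functions. The formula (\ref{Hsol}) is algebraic and remains valid, so (\ref{second}) requires $d\,\hs F_i=0$. Then $F_i+i\,\hs F_i=(N_i-iN_i')(F+i\,\hs F)$ is closed. Since $F+i\,\hs F$ is closed and nondegenerate, $N_i$ and $N_i'$ are constant. Next, on a sphere of constant $v$ and $r$, oriented by $d\theta\wedge d\phi$, Eq.~(\ref{pot}) gives
\begin{equation}
\oint F=0\,,\qquad \oint\hs F=-\frac{4\pi}{\Xi}\,.\label{flux}
\end{equation}
For a smooth connection, $A_1,A_2,A_4$ are smooth on the whole sphere and $A_3\mp d\phi$ are smooth on the two hemispheres. By Stokes' theorem the fluxes of $F_1,F_2,F_4$ vanish and that of $F_3$ is $-4\pi$. This fixes the $N_i'$ at the values chosen above.

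The constants $N_i$ can be measured by Gauss laws. Each of the tensors $X=1,P,J,L$, taken with mixed indices, is covariantly constant. By (\ref{second}), the integral
\begin{equation}
C[X]:=-\frac{1}{8\pi}\oint X_\alpha{}^\beta H^\alpha{}_\beta
\end{equation}
therefore has the same value on all spheres surrounding the hole. The trace, the symmetric tracefree part, and the antisymmetric part of the second field equation are those sourced by dilation, shear, and spin. From (\ref{Hsol}) and (\ref{flux}) we find:
\begin{align}
C[1]=z_4N_1/\Xi\quad&\longrightarrow\quad\hbox{dilation charge}\,,\\
C[P]=z_1N_2/\Xi\quad&\longrightarrow\quad\hbox{shear charge}\,,\\
C[J]=wN_3/\Xi\quad&\longrightarrow\quad\hbox{spin charge of rotation type}\,,\\
C[L]=\hat w-wN_4/\Xi\quad&\longrightarrow\quad\hbox{spin charge of boost type}\,.
\end{align}
For $z_1z_4w\neq0$ these four conserved charges take {\it arbitrary independent values}.

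\section{The irreducible curvature pieces}

The curvature shows where each charge resides. It will also tell us whether (\ref{cond}) can be relaxed. Recall that three pieces vanish by (\ref{zero}).

In the {\it symmetric} part, the dilation charge appears only in the segmental curvature,
\begin{equation}
{}^{(4)}Z_{\alpha\beta}=\tfrac12N_1\,g_{\alpha\beta}\,F\,.
\end{equation}
The shear charge appears in ${}^{(1)}Z_{\alpha\beta}=\frac12N_2P_{\alpha\beta}F-{}^{(3)}Z_{\alpha\beta}$ and in
\begin{align}
{}^{(3)}Z_{\alpha\beta}&=\tfrac23\left(\vt_{(\alpha}\wedge e_{\beta)}\rfloor\xi-\tfrac12\,g_{\alpha\beta}\,\xi\right),\nonumber\\
\xi&:=\tfrac12\,\vt^\alpha\wedge e^\beta\rfloor\left(Z_{\alpha\beta}-{}^{(4)}Z_{\alpha\beta}\right)
=\tfrac12N_2\left(E\,\vt^{01}-B\,\vt^{23}\right).
\end{align}
In particular,
\begin{equation}
{}^{(3)}Z_{02}=-{}^{(1)}Z_{02}=\tfrac16N_2\left(B\,\vt^{03}-E\,\vt^{12}\right).\label{Z02}
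\end{equation}

The {\it antisymmetric} part contains the spin charges. Its portion with double dual $+1$ splits according to the symmetry under exchange of the two index pairs:
\begin{align}
{}^{(2)}W_{\alpha\beta}&=\tfrac12\left[N_3E-(N_4-\Xi)B\right]\left(J_{\alpha\beta}\,\vt^{01}-L_{\alpha\beta}\,\vt^{23}\right),\\
{}^{(4)}W_{\alpha\beta}&=\tfrac12\left[N_3B+(N_4-\Xi)E\right]\left(L_{\alpha\beta}\,\vt^{01}+J_{\alpha\beta}\,\vt^{23}\right).\label{W4}
\end{align}
The pseudoscalar and the scalar piece are
\begin{align}
{}^{(3)}W_{\alpha\beta}&=\tfrac16\left[N_3E+(N_4+\Xi)B\right]\eta_{\alpha\beta}\,,\label{W3}\\
{}^{(6)}W_{\alpha\beta}&=\tfrac16\left[N_3B-(N_4+\Xi)E\right]\vt_\alpha\wedge\vt_\beta\,,\label{W6}
\end{align}
and ${}^{(1)}W$ is what remains of $W$ in (\ref{curv}). Since $B\sim-2a\cos\theta/r^3$ at large $r$, the terms $N_3B$ couple the spin charge to the rotation. They are retained here to all orders.

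{\it None of the four conditions (\ref{cond}) can be dropped from the result of Sec.~III.} To see this, let all $w_I,z_I$ be arbitrary, and take the fields (\ref{frame}), (\ref{sol}) with $aN_2N_3\neq0$. Suppose that, as in Sec.~III, Eq.~(\ref{second}) holds for every choice of the potentials.

The change $A_2\to A_2+d\chi$ leaves the curvature and $H$ unaltered. Thus $d\chi\wedge[P,H]=0$ for every function $\chi$. Hence $H$ commutes with $P$, and $H_{02}=H_{20}=0$. The symmetric and the antisymmetric part of this statement read
\begin{equation}
(z_3-z_1)\,{}^{(3)}Z_{02}=0\,,\qquad
(w_3-w_1)\,{}^{(3)}W_{02}+(w_6-w_1)\,{}^{(6)}W_{02}=0\,.
\end{equation}
For $a\neq0$ the functions $E$ and $B$ are linearly independent, so none of (\ref{Z02}), (\ref{W4}), (\ref{W3}), (\ref{W6}) vanishes identically. Moreover, $\eta_{02}$ and $\vt_0\wedge\vt_2$ are independent. Therefore $z_3=z_1$ and $w_3=w_6=w_1$.

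The excitation is now the sum of (\ref{Hsol}) and $(w_4-w_2)\,\hs\,{}^{(4)}W$. If $w_4\neq w_2$, the $J$-component of (\ref{second}) requires $d(f\vt^{01})=0$, with $f:=N_3B+(N_4-\Xi)E$. But (\ref{struct}) gives
\begin{equation}
k\wedge d\left(f\,\vt^{01}\right)=-\frac{2a\cos\theta}{\rho^2}\,f\,\eta\,,
\end{equation}
which is not identically zero. Hence $w_4=w_2$, as claimed.

\section{Discussion}\label{disc}

Let us first carry the solution over to the general quadratic Lagrangian of \cite{OVETH}. That Lagrangian lacks the invariant $Q\wedge\hs\Lambda$, the $b_5$-term of \cite{HM}. Here $Q:=\frac14Q_\gamma{}^\gamma$ and $\Lambda:=\vt^\alpha e^\beta\rfloor(Q_{\alpha\beta}-Qg_{\alpha\beta})$, and we also put $T:=e_\alpha\rfloor T^\alpha$. To find the coefficient of this invariant in (\ref{U}), it suffices to insert
\begin{equation}
K_{\alpha\beta}=g_{\alpha\beta}\,Y_0+\vt_\alpha\,e_\beta\rfloor Y_1+\vt_\beta\,e_\alpha\rfloor Y_2\,.
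\end{equation}
The one-forms $Y_i$ obey $2Y_0=Q-\frac19\Lambda$, $Y_1+Y_2=\frac29\Lambda$, and $Y_2-Y_0=\frac13T$. With $\Theta:=T+\frac32Q-\frac12\Lambda$ we get
\begin{equation}
U=-3\left(Y_1\wedge\hs\,Y_1+Y_2\wedge\hs\,Y_2+4Y_1\wedge\hs\,Y_2\right)
=\tfrac23\,\Theta\wedge\hs\,\Theta-\tfrac29\,\Lambda\wedge\hs\Lambda\,.
\end{equation}
Thus $Q\wedge\hs\Lambda$ has the coefficient $-1$. Consider now the three-parameter extension
\begin{equation}
V'=V+\frac{\epsilon}{2\kappa}\,\Phi\wedge\hs\,\Phi\,,\qquad
\Phi:=\Theta+x\,Q+y\,\Lambda\,,\qquad x\neq0\,.\label{Vprime}
\end{equation}
For $\epsilon\,(2x+3)(2y-1)=2$ the invariant cancels. Then $V'$ is, up to an exact form, a special case of the Lagrangian of \cite{OVETH}.

Any solution of $V$ with $\Phi=0$ also solves the field equations of $V'$, since the new term is quadratic in $\Phi$. We can achieve $\Phi=0$ by adding closed forms to $A_1$ and $A_4$. Let $\hat L$ be the linear map on one-forms with $k\mapsto k$, $n\mapsto-n$, and $\vt^2,\vt^3\mapsto0$, so that $\hat L\,dr=\Delta_rk/\rho^2-dr$. From (\ref{struct}),
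\begin{equation}
e_\alpha\rfloor d\vt^\alpha=-d\ln\big(\rho\sqrt{\Delta_\theta}\sin\theta\big)
-\frac{\partial_r\Delta_r}{2\rho^2}\,k+\hat L\,d\ln\rho\,.
\end{equation}
With $A_3=N_3A+\Xi\hat A$, the four terms of (\ref{ansatz}) contribute to $T$ the amounts $-\frac32Q$, $\frac12\Lambda$, $d\ln(\sin\theta/\sqrt{\Delta_\theta})$, and $\hat LA_4$. Hence
\begin{equation}
\Theta=-d\ln(\rho\Delta_\theta)-\frac{\partial_r\Delta_r}{2\rho^2}\,k+\hat L\left(A_4+d\ln\rho\right).
\end{equation}
We keep $A_2=N_2A$ and choose, with a function $h(r)$,
\begin{equation}
A_1=N_1A+\frac1x\left[d\ln(\rho\Delta_\theta)+h\,dr\right],\qquad
A_4=N_4A-d\ln\rho+h\,dr\,.
\end{equation}
Metric, curvature, and charges are unchanged. Since $Q=A_1$ and $\Lambda=N_2A$, we find
\begin{equation}
\Phi=\left[h\,\Delta_r-\tfrac12\,\partial_r\Delta_r+(N_4+xN_1+yN_2)\,r\right]\frac{k}{\rho^2}\,.
\end{equation}
Setting the bracket to zero determines $h$. This gives a solution of (\ref{Vprime}) with all six constants, wherever $\Delta_r\neq0$.

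It remains smooth across a simple zero $r_+$ of $\Delta_r$ if $2r_+(N_4+xN_1+yN_2)=\partial_r\Delta_r(r_+)$. For $\lambda=0$, with $r_+$ as a parameter in place of $M$, this condition is
\begin{equation}
N_4+xN_1+yN_2=\frac12-\frac{a^2}{2r_+^2}-\frac{\kappa\sigma}{4r_+^2}\,.
\end{equation}
Fix any $N_1,N_2,N_3$ and any ratio $a/r_+\in(-1,1)$. The last term is a quadratic polynomial in $N_4$ whose coefficients tend to zero as $r_+\to\infty$. For all sufficiently large $r_+$ there is therefore a real root $N_4$ that stays bounded, and the other zero $(a^2+\kappa\sigma/2)/r_+$ of $\Delta_r$ lies below $r_+$. Thus {\it the Lagrangian class of \cite{OVETH} itself contains rotating black holes, smooth on and outside the future horizon, with freely prescribed dilation, shear, and spin constants $N_1,N_2,N_3$.}

Next, consider the model of dynamical shear in \cite{BCV}, Eq.~(20). Its $f_1$-term is the square of $Z_{\alpha\beta}$, and its $f_2$-term involves only ${}^{(5)}Z$. In our notation it has $w_I=0$, $z_1=z_2=z_3=z_4$, and a free $z_5$, so it satisfies (\ref{cond}). Hence (\ref{sol}) is an exact rotating black hole of that model, with independent dilation and shear charges, for {\it every} $f_1\neq0$ and $f_2$. The static Reissner-Nordstr\"om type solution of \cite{BCV} was obtained for $f_2=-f_1/4$ under the assumption $K_{[\alpha\beta]}=0$. We do not make that assumption, so our connection differs from theirs even at $a=0$.

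If all $w_I$ equal one constant and all $z_I$ equal its negative, the curvature square term becomes the Yang-Mills Lagrangian of $GL(4,R)$. Alignment is then unnecessary, and Sec.~III reduces to Yasskin's embedding \cite{Yasskin}. For the corresponding Lorentz group model see \cite{CVYM}. It is the alignment, together with fact (c), that extends this one-parameter family of couplings to the seven-parameter family (\ref{cond}).

The result has some limitations. First, the torsion and nonmetricity square terms in (\ref{V}) and (\ref{Vprime}) are more special than those allowed for the solution of \cite{OVETH}, which is not a subcase of ours. Second, the torsion Lagrangian of \cite{CV,BV21} has $w_1=w_4=w_6=0$ but $w_2,w_3\neq0$. It lies outside (\ref{cond}), and we have not solved the rotating problem for those couplings. Third, the torsion (\ref{Tsol}) never vanishes: for $N_1=N_2=N_3=0$ and $N_4=\Xi$ we obtain the Kerr-(anti-)de~Sitter metric with a metric-compatible but non-Riemannian connection. Finally, closed one-forms may be added to the $A_i$ without spoiling the field equations of (\ref{V}), so these equations do not fix the connection uniquely on our backgrounds. We make no claim about stability.

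\end{document}
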